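\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Vh}{\widehat{\mathbb{V}}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\Ag}{\mathcal{A}_g}
\newcommand{\Ah}{\widehat{\mathcal{A}}_g}
\newcommand{\Xg}{\mathcal{X}_g}
\newcommand{\Xh}{\widehat{\mathcal{X}}_g}
\newcommand{\Mg}{\mathcal{M}_g}
\newcommand{\Pg}{\mathcal{P}_g}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
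\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Heisenberg coinvariants and Fock bundles]{Heisenberg coinvariants\\ and Fock bundles of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tarasca's theorems that the coinvariants of a Heisenberg vertex algebra form twisted $\mathscr{D}$-modules on the moduli space of abelian varieties and on its universal family, extending the standard sheaves attached to curves. The coinvariants at an extended abelian variety are the Fock module of the first homology of the underlying variety. This describes the sheaf directly on the moduli space, where the Atiyah algebra is read off from an explicit connection. The twisted case follows by conjugation, for an arbitrary twisting vector.
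\end{abstract}

\maketitle

\section*{Introduction}

A Heisenberg vertex algebra $V$ assigns a space of coinvariants to each smooth projective curve, and these spaces form a sheaf on $\Mg$ \cite{FB}. Tarasca \cite{T} has extended this sheaf to the moduli space $\Ag$ of principally polarized abelian varieties (PPAVs). He attaches a quotient $\Vh(a,V)$ of $V$ to each point $a$ of the infinite-dimensional space $\Ah$ of Arbarello--De Concini \cite{AD} and obtains the theorem below. Our purpose is to give an elementary proof. Write $\Lambda$ for the determinant of the Hodge bundle and $\FF_\Lambda$ for its Atiyah algebra.

\begin{thm}[{\cite[Thm 1]{T}}]\label{thm:A}
Let $V$ be the Heisenberg vertex algebra, of any level, of a non-degenerate lattice $\Gamma$ of rank $d$.
\begin{enumerate}[(i)]
\item The sheaf on $\Ah$ formed by the spaces $\Vh(a,V)$ descends to a quasi-coherent sheaf $\VV(V)$ on $\Ag$. Its pull-back to $\Mg$ is the standard sheaf of coinvariants.
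\item If the level is non-zero, then $\frac d2\FF_\Lambda$ acts on $\VV(V)$, making it a twisted $\mathscr{D}$-module.
\end{enumerate}
\end{thm}

There is a companion statement on the family $\Xg\to\Ag$ of line bundles inducing the polarization. This family carries a universal theta divisor $\theta$, and it pulls back to the relative Picard variety $\Pg\to\Mg$ of degree $g-1$. Set $\Xi:=\OO(2\theta)$ and $\hh:=\Gamma\otimes\CC$. A vector $N\in\hh$ and a point $x$ of the extended family $\Xh$ determine a space of twisted coinvariants $\Vh(x,V,N)$.

\begin{thm}\label{thm:X}
Suppose that $V$ has non-zero level. Let $N\in\hh$ and $n:=(N,N)$.
\begin{enumerate}[(i)]
\item The sheaf on $\Xh$ formed by the spaces $\Vh(x,V,N)$ descends to a quasi-coherent sheaf $\VV(V,N)$ on $\Xg$. Its pull-back to $\Pg$ is the standard sheaf of twisted coinvariants.
\item The Atiyah algebra $\frac{d-n}{2}\FF_\Lambda+\frac n2\FF_\Xi$ acts on $\VV(V,N)$, making it a twisted $\mathscr{D}$-module.
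\end{enumerate}
\end{thm}

The case $n=d$, where the Atiyah algebra is $\frac d2\FF_\Xi$, is \cite[Thm 2]{T}. We also recover the description of the coinvariants at level zero.

\begin{thm}[{\cite[Thm 3 and \S5]{T}}]\label{thm:0}
At level zero, the fiber of $\VV(V)$ at $(X,\Theta)$ is canonically isomorphic to $\Sym\bigl(\hh\otimes H^0(X,\Omega^1_X)^*\bigr)$.
\end{thm}

The proofs in \cite{T} use the uniformization of $\Ah$ and $\Xh$ by infinite-dimensional Lie algebras \cite{AD}, the lifts of these actions to $\Lambda$ and $\Xi$ obtained from cohomology computations in \cite{T0}, and descent along a group ind-scheme acting with nontrivial stabilizers. None of these is needed here. We identify $\Vh(a,V)$ with the Fock module of the $2g$-dimensional space $H_1(X,\CC)$, which is already defined on $\Ag$. Each frame of the Hodge bundle then gives a flat connection \eqref{eq:D}, and the factor $\frac d2$ comes from one commutator when the frame is changed.

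Passing to a finite-dimensional symplectic space is not a new idea, and the closest earlier work is that of Boer--Looijenga \cite{BL}. They carry out this reduction for curves in rank one. They also equip the Fock bundle of a polarized variation of Hodge structure of weight one with a unitary connection, and show by a computation in the $C^\infty$ Hodge splitting that its curvature is half that of the Hodge determinant \cite[Thm 3.1]{BL}. Up to a scalar one-form, the rank-one case of \eqref{eq:D} appears in \cite[\S3]{BL}. Projective connections of this kind go back to the heat equation for theta functions and to Beilinson--Kazhdan \cite{BK}; see Felder--Kazhdan--Polishchuk \cite{FKP} for a recent treatment over Lagrangian Grassmannians.

We add three observations. The reduction is valid on all of $\Ah$ and produces the sheaf of \cite{T}. The order of the factors in \eqref{eq:D} fixes the scalar one-form in a way that makes the curvature computation of \cite{BL} unnecessary. Finally, twisted coinvariants are conjugate to untwisted ones, both on PPAVs and on curves.

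Theorem \ref{thm:A} uses only the definitions of the objects in its statement and classical facts about curves and period matrices. Theorem \ref{thm:X} uses in addition the inversion formula for the theta function, the standard generators of $\mathrm{Sp}(2g,\ZZ)$, and the equivalence of the two textbook definitions of Heisenberg conformal blocks on a curve. These are stated where they are applied.

We fix notation in \S\ref{sec:back} and prove the reduction and Theorem \ref{thm:0} in \S\ref{sec:spaces}. Theorem \ref{thm:A} is proven in \S\ref{sec:A}, and Theorem \ref{thm:X} in \S\S\ref{sec:X}--\ref{sec:P}. Moduli spaces are complex analytic stacks, and local computations take place on small open sets of \'etale charts.

\section{Background}\label{sec:back}

\subsection{Fock modules and Heisenberg vertex algebras}
A non-zero level can be rescaled to $1$, so we take the level to be $\ell\in\{0,1\}$. Let $U$ be a vector space, or an $\OO$-module, with an alternating form $\la\,,\ra$. The \emph{Weyl algebra} $W(U)$ is generated by $\hh\otimes U$ with relations
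\[
[A\otimes u,B\otimes v]=\ell\,(A,B)\la u,v\ra .
\]
An isotropic $U_+\subset U$ defines the \emph{Fock module}
\[
M(U,U_+):=W(U)\big/W(U)(\hh\otimes U_+),
\]
whose generator we denote by $\vac$. If $U=U_-\oplus U_+$ with $U_-$ isotropic, then
\begin{equation}\label{eq:PBW}
\Sym(\hh\otimes U_-)\xrightarrow{\ \cong\ }M(U,U_+),\qquad p\mapsto p\,\vac .
\end{equation}
Indeed, the map is onto by the relations. For a left inverse, let $W(U)$ act on $\Sym(\hh\otimes U_-)$, with $\hh\otimes U_-$ acting by multiplication and $\hh\otimes U_+$ by the derivations given by the bracket, and send $w\vac$ to $w\cdot1$.

Let $H':=\CC((t))/\CC$ with the form $\la u,v\ra:=-\Res u\,\dd v$, and let $H'_+:=t\CC[[t]]$. The \emph{Heisenberg vertex algebra} has underlying module
\[
V=M(H',H'_+).
\]
A symplectic automorphism $\rho$ of $H'$ with $\rho(H'_+)=H'_+$ acts on $V$ by $\rho(w\vac)=\rho(w)\vac$. This includes the usual action of coordinate changes.

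\subsection{Abelian varieties}
On $\Ag$, let $L$ be the local system $H_1(X,\ZZ)$. Let $\HH:=L\otimes\OO$, with its flat connection $\nabla$, and let $\EE:=\ker(\HH\to\Lie X)$. The polarization gives a flat symplectic form on $\HH$, which we normalize as follows. Locally there is a \emph{marking} $L\cong\ZZ^g\oplus\ZZ^g$ in which
\begin{equation}\label{eq:mark}
\la(\alpha,\beta),(\alpha',\beta')\ra=2\pi i\,(\alpha\cdot\beta'-\beta\cdot\alpha'),
\qquad \EE=\{\tau\alpha+\beta=0\},
\end{equation}
with $\tau$ symmetric and $\operatorname{Im}\tau>0$. Two markings differ by an element of $\mathrm{Sp}(2g,\ZZ)$. The form identifies the Lagrangian subbundle $\EE$ with $(\Lie X)^*=H^0(X,\Omega^1_X)$, so $\Lambda=\det\EE$.

\subsection{Extended PPAVs}
An \emph{extended PPAV} \cite{AD} is a triple $a=(Z,F,L)$ of the following kind. The subspace $Z\subset H'$ is a Lagrangian complement to $H'_+$, and $F\subset Z$ has codimension $g$. Put $F^\perp_+:=F^\perp\cap H'_+$. Since $Z\subset F^\perp$, we have decompositions into isotropic subspaces
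\begin{equation}\label{eq:dec}
H'=Z\oplus H'_+,\qquad F^\perp/F=Z/F\oplus F^\perp_+ .
\end{equation}
Finally, $L\subset F^\perp/F$ is a lattice such that $(F^\perp/F,F^\perp_+,L)$ is the triple $(\HH,\EE,L)$ of a PPAV. This defines the map $\Ah\to\Ag$, under which $\HH$ and $\EE$ pull back to $F^\perp/F$ and $F^\perp_+$. In a family, $F$ and $Z$ are submodules of $\OO((t))/\OO$, and \eqref{eq:dec} holds for $\OO$-modules.

Let $C$ be a curve with a formal coordinate $t$ at a point $P$. Its \emph{extended Jacobian} has $F=\OO(C\setminus P)/\CC$, embedded by Laurent expansion. By Serre duality, $F^\perp$ consists of the primitives at $P$ of the algebraic one-forms on $C\setminus P$. Hence
\[
F^\perp/F=H^1(C,\CC),\qquad F^\perp_+=H^0(C,\Omega^1_C),
\]
and one takes $L=H^1(C,2\pi i\ZZ)$. The choice of $Z$ will play no role.

\begin{remark}
By Riemann's bilinear relations, \eqref{eq:mark} holds for an extended Jacobian when $2\pi i\alpha$ and $-2\pi i\beta$ are the $A$- and $B$-periods. This fixes our sign convention. It is the one in which elements of $H'$ are logarithms of transition functions, as the comparison with $\Pg$ requires. The positivity condition as printed in \cite[\S1.2]{T} has the opposite sign. Replacing $L$ by $iL$ exchanges the two conventions and changes neither $F$ nor the PPAV.
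\end{remark}

\subsection{The universal families}\label{sec:univ}
A point of $\Xg$ over a PPAV is represented by a pair $(k,q)$, where $k\in\HH$ and $q\colon L\to\ZZ/2$ is a quadratic refinement of $\frac1{2\pi i}\la\,,\ra$. The equivalence relation is
\begin{equation}\label{eq:equiv}
(k,q)\sim\bigl(k+e+\lambda,\ q+\tfrac1{\pi i}\la\lambda,\cdot\,\ra\bigr)
\qquad\text{for } e\in\EE,\ \lambda\in\tfrac12L .
\end{equation}
Given a marking, one can arrange that $q$ is the form $q_0(\alpha,\beta):=\alpha\cdot\beta$. For $k=(\alpha,\beta)$ and $z:=\tau\alpha+\beta$, the divisor $\theta$ is then cut out by
\[
\vartheta(z,\tau):=\sum_{m\in\ZZ^g}\exp(\pi i\,m\cdot\tau m+2\pi i\,m\cdot z).
\]

A point of $\Xh$ is represented by $x=(a,h,q)$ with $a\in\Ah$ and $h\in H'$. One may add to $h$ any element of $F^\perp$ whose class $\lambda$ lies in $\frac12L$, changing $q$ as in \eqref{eq:equiv}. By \eqref{eq:dec} we can write
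\begin{equation}\label{eq:hku}
h=k+u,\qquad k\in F^\perp,\quad u\in H'_+ .
\end{equation}
The map $\Xh\to\Xg$ sends $x$ to $(k,q)$, where we write $k$ also for its class in $F^\perp/F$. See \cite{AD} and \cite[\S1.4]{T}.

\subsection{Atiyah algebras}
The Atiyah algebra $\FF_{\mathscr L}$ of a line bundle $\mathscr L$ is the sheaf of its differential operators of order at most one. For $c\in\CC$, the algebra $c\FF_{\mathscr L}$ is the push-out along $c\colon\OO\to\OO$ \cite{BS}. A local generator $s$ of $\mathscr L$ lifts each vector field $\xi$ to the operator $\xi_s$ killing $s$. This lift preserves brackets, and $\xi_{fs}=\xi_s-\xi(f)/f$. So an action of $c\FF_{\mathscr L}$ on an $\OO$-module, with $1\in\OO$ acting as the identity, amounts to flat connections $D^s$ satisfying
\begin{equation}\label{eq:At}
D^{s'}=D^s-c\,\dd\log(s'/s).
\end{equation}
It suffices to give these for generators on the members of an open cover. For a sum of Atiyah algebras, the correction terms in \eqref{eq:At} add up.

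\section{Spaces of coinvariants as Fock modules}\label{sec:spaces}

The space of coinvariants at $a=(Z,F,L)$ is defined in \cite{T} as
\[
\Vh(a,V):=V/(\hh\otimes F)V.
\]
The same formula, applied to $V\otimes\OO$, defines the sheaf $\Vh(V)$ on $\Ah$. On $\Ag$ we define
\[
\VV(V):=M(\HH,\EE).
\]
By \eqref{eq:PBW}, this sheaf is locally free, and the degree filtration exhibits it as a union of vector bundles of finite rank. In particular it is quasi-coherent.

\begin{proposition}\label{prop:red}
For an extended PPAV $a$, or a family of them, the algebra $W(F^\perp/F)$ acts on $\Vh(a,V)$, and $w\vac\mapsto w\vac$ is an isomorphism
\[
\Phi_a\colon M(F^\perp/F,F^\perp_+)\longrightarrow\Vh(a,V).
\]
Thus $\Vh(V)$ is the pull-back of $\VV(V)$.
\end{proposition}

\begin{proof}
The operators $\hh\otimes F^\perp$ commute with $\hh\otimes F$, so they act on $\Vh(a,V)$. There $\hh\otimes F$ acts by zero and $\hh\otimes F^\perp_+$ kills $\vac$. Hence $\Phi_a$ is well defined.

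Apply \eqref{eq:PBW} to the two decompositions \eqref{eq:dec}. The first gives $V=\Sym(\hh\otimes Z)$ with $\hh\otimes F$ acting by multiplication, so the target of $\Phi_a$ is $\Sym(\hh\otimes Z/F)$. The second identifies the source with the same algebra. Under these identifications $\Phi_a$ is the identity.
\end{proof}

The definition of $\Phi_a$ does not involve $Z$, and it gives
\begin{equation}\label{eq:nat}
\rho\circ\Phi_a=\Phi_{\rho(a)}\circ\rho
\end{equation}
for every symplectic automorphism $\rho$ of $H'$ with $\rho(H'_+)=H'_+$. The descent datum in \cite{T} is given by such automorphisms, so $\VV(V)$ is the sheaf constructed there.

\begin{proof}[Proof of Theorem \ref{thm:0}]
At level zero $W(\HH)=\Sym(\hh\otimes\HH)$. Therefore $\VV(V)=\Sym(\hh\otimes\HH/\EE)$, and $\HH/\EE=\Lie X=H^0(X,\Omega^1_X)^*$.
\end{proof}

\section{Sheaves of coinvariants on $\Ag$}\label{sec:A}

\subsection{The Atiyah algebra}
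Let $\ell=1$. Fix an orthonormal basis $H^1,\dots,H^d$ of $\hh$, and write $v^\nu:=H^\nu\otimes v$. As the form on $\HH$ is flat, $\nabla$ extends to $W(\HH)$ by the Leibniz rule. Given a local frame $e_1,\dots,e_g$ of $\EE$, choose sections $f_m$ of $\HH$ with $\la e_j,f_m\ra=\delta_{jm}$, and set
\begin{equation}\label{eq:D}
D(w\vac):=(\nabla w)\vac+w\,Q\vac,\qquad
Q:=-\frac12\sum_{\nu,j}(\nabla e_j)^\nu f_j^\nu .
\end{equation}
The $f_j$ are unique modulo $\EE$, so $Q\vac$ depends only on the frame.

\begin{proposition}\label{prop:D}
Formula \eqref{eq:D} defines a flat connection $D^s$ on $\VV(V)$ which depends only on $s:=e_1\wedge\dots\wedge e_g$. These connections satisfy
\[
D^{s'}=D^s-\tfrac d2\,\dd\log(s'/s).
\]
\end{proposition}

\begin{proof}
\emph{The connection is well defined.} We must show that the right side of \eqref{eq:D} vanishes for $w=w'e_m^\nu$. It equals $w'\bigl((\nabla e_m)^\nu+e_m^\nu Q\bigr)\vac$. Moving $e^\nu_m$ to the right gives
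\[
e_m^\nu Q\vac=-\frac12\Bigl(\sum_j\la e_m,\nabla e_j\ra f_j+\nabla e_m\Bigr)^{\!\nu}\vac .
\]
Differentiating $\la e_m,e_j\ra=0$ gives $\la e_m,\nabla e_j\ra=\la e_j,\nabla e_m\ra$, so the sum over $j$ is congruent to $\nabla e_m$ modulo $\EE$. Hence $e_m^\nu Q\vac=-(\nabla e_m)^\nu\vac$, as required.

\emph{Change of frame.} Let $e'_m=\sum_j e_j\gamma_{jm}$, and take $f'_m=\sum_j(\gamma^{-1})_{mj}f_j$. Since $e_j^\nu f_m^\nu\vac=\delta_{jm}\vac$, we get
\[
(Q'-Q)\vac=-\frac12\sum_{\nu,j,m}(\dd\gamma\,\gamma^{-1})_{jm}\,e_j^\nu f_m^\nu\vac
=-\frac d2\,(\dd\log\det\gamma)\,\vac ,
\]
and $\det\gamma=s'/s$.

\emph{Flatness.} As $\dd\log\det\gamma$ is closed, it suffices to treat one frame. In a marking, with $\varepsilon_j$ the standard basis of $\ZZ^g$, take
\begin{equation}\label{eq:frame}
e_j=(\varepsilon_j,-\tau\varepsilon_j),\qquad f_j=\tfrac1{2\pi i}(0,\varepsilon_j).
\end{equation}
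Then $\nabla f_j=0$ and $\nabla e_j=-2\pi i\sum_m\dd\tau_{jm}\,f_m$. By \eqref{eq:PBW}, $\VV(V)$ is the sheaf of polynomials in the commuting variables $f_j^\nu$, and
\[
D=\dd+\dd G,\qquad G:=\pi i\sum_{\nu,j,m}\tau_{jm}f_j^\nu f_m^\nu .
\]
This connection is flat.
\end{proof}

Directly from \eqref{eq:D}, we have
\begin{equation}\label{eq:Leib}
[D^s,A\otimes v]=A\otimes\nabla v\qquad\text{for } A\in\hh,\ v\in\HH .
\end{equation}

\begin{remark}
Property \eqref{eq:Leib} determines $D^s$ up to a scalar one-form. Indeed, the difference of two solutions commutes with $W(\HH)$, so it takes $\vac$ to a polynomial killed by all the partial derivatives $e_j^\nu$. In \cite{T}, a metaplectic element $S$ acts on $V$ with $[S,A\otimes v]=A\otimes S(v)$ and moves $(Z,F,L)$ by $1-\epsilon S$. The resulting operator on $\Vh(V)$ commutes with $\hh\otimes L$, which is \eqref{eq:Leib}. So our projective connection is that of \cite{T}, and on $\Mg$ it is the one given by the Virasoro algebra. Note also that $\HH$, $\EE$, and $\nabla$ are algebraic, hence so are $\VV(V)$ and the action defined by \eqref{eq:D}.
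\end{remark}

\subsection{The Torelli locus}\label{sec:Tor}
The standard sheaf on $\Mg$ is obtained from the spaces $V/(\hh\otimes\OO(C\setminus P))V$, where constant functions act by zero, through two identifications \cite[\S\S9.1, 10.3]{FB}. Different coordinates at $P$ are related by the action of coordinate changes on $V$. Distinct points $P,P'$ are related by propagation of vacua: the maps $v\mapsto v\otimes\vac$ and $v\mapsto\vac\otimes v$ identify the spaces at $P$ and at $P'$ with
\[
\VV_{P,P'}:=(V\otimes V)\big/\bigl(\hh\otimes\OO(C\setminus\{P,P'\})\bigr)(V\otimes V).
\]

\begin{proposition}\label{prop:Tor}
The pull-back of $\VV(V)$ to $\Mg$ is the standard sheaf of coinvariants.
\end{proposition}

\begin{proof}
The space attached to $(C,P,t)$ is $\Vh(a,V)$ for the extended Jacobian $a$. Proposition \ref{prop:red} identifies it, in families, with
\[
M:=M\bigl(H^1(C,\CC),H^0(C,\Omega_C^1)\bigr).
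\]
This respects coordinate changes by \eqref{eq:nat}. It remains to show that the two resulting maps $M\to\VV_{P,P'}$ agree.

Let $A\in\hh$, and let $\omega$ be an algebraic one-form on $C\setminus\{P,P'\}$ without residues. Its primitives $u$ at $P$ and $u'$ at $P'$ define the operator
\[
(A\otimes u)\otimes1+1\otimes(A\otimes u')
\]
on $V\otimes V$. Exact forms give the action of $\hh\otimes\OO(C\setminus\{P,P'\})$, and by the residue theorem all these operators commute with that action. They therefore act on $\VV_{P,P'}$, and do so through the class of $\omega$ in $H^1(C,\CC)$.

Each class has a representative regular at $P'$, for which $(A\otimes u')\vac=0$. So the first map $M\to\VV_{P,P'}$ commutes with $\hh\otimes H^1(C,\CC)$. By symmetry, so does the second. Both send the generator $\vac$ to $\vac\otimes\vac$, so they are equal. The two descent data thus agree where $P\ne P'$, and hence everywhere, the sheaves being locally free.
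\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Part (i) is Propositions \ref{prop:red} and \ref{prop:Tor}. Part (ii) is Proposition \ref{prop:D} together with \eqref{eq:At}.
\end{proof}

\section{Sheaves of twisted coinvariants on $\Xg$}\label{sec:X}

From now on $\ell=1$, $N\in\hh$, and $n=(N,N)$.

\subsection{Twisting by conjugation}\label{sec:glue}
For $u\in U_+$, the operator $N\otimes u$ lowers the degree on $M(U,U_+)$. So $T_u:=\exp(N\otimes u)$ is defined, and
\begin{equation}\label{eq:T}
T_uT_{u'}=T_{u+u'},\qquad T_u(A\otimes v)T_u^{-1}=A\otimes v-(A,N)\la v,u\ra .
\end{equation}

Call a local section $k$ of $\HH$ over $\Xg$ a \emph{lift} if $(k,q)$ represents the tautological point for some $q$. Two lifts differ by $e+\lambda$ for unique sections $e\in\EE$ and $\lambda\in\frac12L$. For each lift, take a copy $M^k$ of the pull-back of $\VV(V)$. We define $\VV(V,N)$ by gluing these copies along
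\begin{equation}\label{eq:glue}
T_e\colon M^k\longrightarrow M^{k+e+\lambda}.
\end{equation}
The cocycle condition is the first identity in \eqref{eq:T}. The gluing preserves the degree filtration, so $\VV(V,N)$ is again a union of vector bundles.

The space $\Vh(x,V,N)$ at $x=(a,h,q)$ is defined in \cite{T} as the quotient of $V$ by the images of the operators
\begin{equation}\label{eq:out}
A\otimes f-(A,N)\la f,h\ra\qquad\text{for } A\in\hh,\ f\in F.
\end{equation}
The same formula defines the sheaf $\Vh(V,N)$ on $\Xh$.

\begin{proposition}\label{prop:redX}
The sheaf $\Vh(V,N)$ is the pull-back of $\VV(V,N)$.
\end{proposition}

\begin{proof}
Locally write $h=k+u$ as in \eqref{eq:hku}. Since $\la F,k\ra=0$, the operator \eqref{eq:out} equals $T_u(A\otimes f)T_u^{-1}$. By Proposition \ref{prop:red}, we obtain an isomorphism
\[
T_u\Phi_a\colon M^k\longrightarrow\Vh(V,N).
\]
For another representative and decomposition $h'=k'+u'$, the difference $e:=u-u'$ lies in $F^\perp_+$, and $k'=k+e+\lambda$ in $\HH$ with $\lambda\in\frac12L$. As $\Phi_a$ commutes with $N\otimes e$, we have $T_{u'}\Phi_aT_e=T_u\Phi_a$. So these isomorphisms respect \eqref{eq:glue}.
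\end{proof}

The descent datum of \cite{T} is given by the operators $T_v\rho$ with $v\in H'_+$, which cover $h\mapsto\rho(h)+v$. It agrees with ours by \eqref{eq:nat} and the identity $T_v\rho\,T_u=T_{v+\rho(u)}\rho$.

\subsection{Local equations of the theta divisor}
A \emph{chart} on $\Xg$ is a marking together with a lift $k=(\alpha,\beta)$ for which $q=q_0$. A chart gives the generator $s$ of $\Lambda$ from \eqref{eq:frame}. It also gives the generator $r:=1/\psi$ of $\Xi$, where
\[
\psi:=\exp(2\pi i\,\alpha\cdot z)\,\vartheta(z,\tau)^2,\qquad z=\tau\alpha+\beta .
\]
The next lemma is a form of the classical transformation law of $\vartheta$.

\begin{lemma}\label{lem:theta}
Locally, any two charts are joined by a chain of moves, each of which satisfies $k'=k+e+\lambda$ with $e=0$ or $\lambda=0$, and
\[
\psi's'=c\,\exp\bigl(\la e-\lambda,k\ra\bigr)\,\psi s\qquad\text{for some } c\in\CC^\times .
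\]
\end{lemma}

\begin{proof}
Moves (a) and (b) below join any two charts with the same marking. We use two facts from \cite[Ch.~II, \S5 and its appendix]{Mu}: the changes of marking in (c)--(e) generate $\mathrm{Sp}(2g,\ZZ)$, and
\[
\vartheta(\tau^{-1}z,-\tau^{-1})^2=\det(\tau/i)\exp(2\pi i\,z\cdot\tau^{-1}z)\,\vartheta(z,\tau)^2 .
\]
The other identities for $\vartheta$ are read off from its series.
\begin{enumerate}[(a)]
\item Add $e=(\mu,-\tau\mu)$ to $k$. Then $z$ and $s$ are unchanged, and $\psi'/\psi=\exp(2\pi i\,\mu\cdot z)=\exp\la e,k\ra$.
\item Add $\lambda=(m,m')\in L$ to $k$. Then $z'=z+\tau m+m'$, and $\vartheta$ is multiplied by $\exp(-\pi i\,m\cdot\tau m-2\pi i\,m\cdot z)$. So $s'=s$ and
\[
\psi'/\psi=\exp\bigl(2\pi i(\alpha\cdot m'-\beta\cdot m)\bigr)=\exp(-\la\lambda,k\ra).
\]
\item Pass to the marking $(\alpha,\beta-S\alpha)$, with $S$ integral and symmetric. To keep $q=q_0$, add $\lambda=(0,\frac12\diag S)$ to $k$. Then $\tau'=\tau+S$ and $z'=z+\frac12\diag S$. Both $\vartheta$ and $s$ are unchanged, and $\psi'/\psi=\exp(\pi i\,\alpha\cdot\diag S)=\exp(-\la\lambda,k\ra)$.
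\item Keep $k$ and pass to the marking $({}^t\gamma^{-1}\alpha,\gamma\beta)$, with $\gamma\in\mathrm{GL}(g,\ZZ)$. Then $\tau'=\gamma\tau\,{}^t\gamma$ and $z'=\gamma z$, so $\psi'=\psi$ and $s'=\pm s$.
\item Keep $k$ and pass to the marking $(-\beta,\alpha)$. Then $\tau'=-\tau^{-1}$ and $z'=\tau^{-1}z$, so $\psi'=\det(\tau/i)\,\psi$ and $s'=\det(\tau)^{-1}s$.\qedhere
\end{enumerate}
\end{proof}

\subsection{The Atiyah algebra}

\begin{proposition}\label{prop:DX}
The Atiyah algebra $\frac{d-n}2\FF_\Lambda+\frac n2\FF_\Xi$ acts on $\VV(V,N)$.
\end{proposition}

\begin{proof}
In a chart, pull back $D^s$ to $M^k$ and set
\[
D^{s,k}:=D^s-N\otimes\nabla k-\tfrac n2\la k,\nabla k\ra .
\]
By \eqref{eq:Leib} and the flatness of $D^s$ and $\nabla$, its curvature on vector fields $\xi,\zeta$ is
\[
[N\otimes\nabla_\xi k,\,N\otimes\nabla_\zeta k]-n\la\nabla_\xi k,\nabla_\zeta k\ra=0 .
\]
For $e\in\EE$, formulas \eqref{eq:Leib} and \eqref{eq:T} give
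\begin{align*}
T_eD^sT_e^{-1}&=D^s-N\otimes\nabla e-\tfrac n2\la e,\nabla e\ra,\\
T_e(N\otimes\nabla k)T_e^{-1}&=N\otimes\nabla k+n\la e,\nabla k\ra .
\end{align*}
From these identities, and from $\nabla\lambda=0$ for $\lambda\in\frac12L$, we get
\[
D^{s,k+e}=T_eD^{s,k}T_e^{-1}+\tfrac n2\,\dd\la e,k\ra,\qquad
D^{s,k+\lambda}=D^{s,k}-\tfrac n2\,\dd\la\lambda,k\ra .
\]
Now use Proposition \ref{prop:D} and Lemma \ref{lem:theta}. Under each move, the connection on $\VV(V,N)$ changes by
\[
-\frac d2\,\dd\log\frac{s'}s+\frac n2\,\dd\la e-\lambda,k\ra
=-\frac{d-n}2\,\dd\log\frac{s'}s-\frac n2\,\dd\log\frac{r'}r .
\]
The right side is additive along chains of moves, so it gives the change between any two charts. This is the rule \eqref{eq:At} for the stated Atiyah algebra.
\end{proof}

\section{Comparison over the relative Picard variety}\label{sec:P}

\subsection{The standard twisted sheaf}
We recall the construction from \cite[\S\S9.5.5, 18.1.15]{FB} and \cite[\S9]{T}. Let $(C,\mathscr L)\in\Pg$, choose a theta-characteristic $\eta$, and set $\mathscr N:=\mathscr L\otimes\eta^{-1}$. There is a bundle $\mathscr V^{\mathscr N}$ on $C$ whose fiber at $P$ is identified with $V$ by a coordinate $t$ and a formal trivialization $\varphi$ of $\mathscr N$, taken up to a constant. Replacing $\varphi$ by $\exp(u)\varphi$, with $u\in H'_+$, changes this identification by $T_u$.

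Sections of $\mathscr V^{\mathscr N}\otimes\Omega^1_C$ over $C\setminus P$ act on the fiber at $P$ by residues of vertex operators, computed with any $(t,\varphi)$. The twisted coinvariants are the coinvariants of this action. Different points $P$ are related by propagation of vacua. Different choices of $\eta$ are related by the horizontal trivializations of the line bundle $\eta'\otimes\eta^{-1}$, which has trivial square and hence a canonical connection. For trivial $\mathscr N$ we write $\mathscr V$.

\begin{lemma}\label{lem:FB}
The coinvariants of $V$ under $H^0(C\setminus P,\mathscr V\otimes\Omega^1_C)$ are $V/(\hh\otimes F)V$. The same holds in families over a smooth base.
\end{lemma}

\begin{proof}
The vectors of degree one give $\hh\otimes\OO_C\subset\mathscr V\otimes\Omega^1_C$, so the operators in question include $\hh\otimes F$. We must show that their images vanish in $V/(\hh\otimes F)V$. This quotient is locally free by Proposition \ref{prop:red}, so it is enough to treat a single curve.

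For $d=1$, the comparison theorem of \cite[\S9.3]{FB} says the following: if a functional $\chi$ on $V$ kills $(\hh\otimes F)V$, then for each $v\in V$ the section $\chi(Y(\cdot,t)v)$ of $\mathscr V^*$ on the punctured disk extends regularly to $C\setminus P$. Here $Y$ is the vertex operation. By the residue theorem, $\chi$ then kills the images in question.

In general, an orthonormal basis of $\hh$ writes $V$, $\mathscr V$, $Y$, and $V/(\hh\otimes F)V$ as $d$-th tensor powers of their rank-one versions. The extension property passes to tensor products of functionals, and such products separate the points of the quotient.
\end{proof}

\subsection{Compatibility}
The map $\Pg\to\Xg$ is given as follows. The bundle $\mathscr N$ has degree zero, so it admits a holomorphic connection. Let $\varphi_0$ be a non-zero multivalued horizontal section. Its monodromy is the exponential of the periods of a class $k\in H^1(C,\CC)$, unique modulo $L$. The image of $(C,\mathscr L)$ is $(k,q_\eta)$, where $q_\eta$ is the quadratic form of $\eta$. On the extended spaces, the trivialization $\exp(u)\varphi_0$ corresponds to $h=k+u$.

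\begin{proposition}\label{prop:Pic}
The pull-back of $\VV(V,N)$ to $\Pg$ is the standard sheaf of twisted coinvariants.
\end{proposition}

\begin{proof}
Locally on $\Pg$, choose $\eta$, a relative connection on $\mathscr N$, and a class $k$ as above. The section $\varphi_0$ trivializes $\mathscr N$ up to a constant near every point of $C$. It thus identifies $\mathscr V^{\mathscr N}$ with $\mathscr V$ over all of $C$, compatibly with vertex operators and vacuum vectors. So the twisted coinvariants and their propagation maps become the untwisted ones. By Lemma \ref{lem:FB} and Proposition \ref{prop:Tor}, the standard twisted sheaf is thereby identified with $M^k$.

We compare the choices. Changing the connection replaces $\varphi_0$ by $\exp(e)\varphi_0$, where $e\in F^\perp_+$ is the primitive of a holomorphic one-form. This replaces $k$ by $k+e$ and changes the identification by $T_e$. Changing $\eta$, and tensoring the connection with the canonical one on the difference, shifts $k$ by an element of $\frac12L$ and leaves the identification unchanged. So does another choice of $k$ for the same monodromy. These are the gluing maps \eqref{eq:glue}.
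\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:X}]
Part (i) is Propositions \ref{prop:redX} and \ref{prop:Pic}. Part (ii) is Proposition \ref{prop:DX}.
\end{proof}

\begin{thebibliography}{FKP}

\bibitem[AD]{AD} E.~Arbarello and C.~De Concini, \emph{Abelian varieties, infinite-dimensional Lie algebras, and the heat equation}, in: Complex geometry and Lie theory, Proc. Sympos. Pure Math. 53, Amer. Math. Soc., 1991, 1--31.

\bibitem[BK]{BK} A.~Beilinson and D.~Kazhdan, \emph{Flat projective connections}, unpublished manuscript.

\bibitem[BS]{BS} A.~Beilinson and V.~Schechtman, \emph{Determinant bundles and Virasoro algebras}, Comm. Math. Phys. 118 (1988), 651--701.

\bibitem[BL]{BL} A.~Boer and E.~Looijenga, \emph{On the unitary nature of abelian conformal blocks}, arXiv:0711.0895.

\bibitem[FKP]{FKP} G.~Felder, D.~Kazhdan, and A.~Polishchuk, \emph{Projective connections on super Heisenberg coinvariants. I}, arXiv:2605.02221.

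\bibitem[FB]{FB} E.~Frenkel and D.~Ben-Zvi, \emph{Vertex algebras and algebraic curves}, 2nd ed., Math. Surveys Monogr. 88, Amer. Math. Soc., 2004.

\bibitem[Mu]{Mu} D.~Mumford, \emph{Tata lectures on theta I}, Progr. Math. 28, Birkh\"auser, 1983.

\bibitem[T1]{T0} N.~Tarasca, \emph{Coinvariants of metaplectic representations on moduli of abelian varieties}, arXiv:2301.13227.

\bibitem[T2]{T} N.~Tarasca, \emph{Heisenberg vertex algebras and abelian varieties}, arXiv:2604.00103.

\end{thebibliography}

\end{document}
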